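\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\Sym}{\R^{n^{\ot 2}}_s}
\numberwithin{equation}{section}

\begin{document}

\title[Second order absolute minimisers: a short proof]{A Short Proof of the Variational Characterisation of Second Order Absolute Minimisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

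\begin{abstract}
A theorem of Katzourakis and Pryer states that the $C^3$ absolute minimisers of
\[
\E_\infty(u,\mathcal O)=\big\|\HH(\D^2u)\big\|_{L^\infty(\mathcal O)}
\]
solve the third order equation
\[
\A^2_\infty u:=\big(\HH_X(\D^2u)\big)^{\ot3}:(\D^3u)^{\ot2}=0,
\]
and that the converse holds when $\HH$ is a suitable function of $A:\D^2u$ with $A>0$. We prove this theorem using only calculus. The equation comes from adding a quartic polynomial to $u$ on a small ball and reading the resulting inequality at two orders of magnitude. Neither Whitney's extension theorem nor any form of Danskin's theorem is needed. The argument also applies to functionals of any order, and at individual points of non-smooth minimisers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the theorem of Katzourakis and Pryer \cite[Theorem 14]{KP} which connects second order variational problems in $L^\infty$ with their Euler--Lagrange equation. Let $\Om\subseteq\R^n$ be open, let $\Sym$ be the space of symmetric $n\times n$ matrices, and let ``$:$'' denote the Euclidean contraction of tensors. For a non-negative $\HH\in C^1(\Sym)$ with gradient $\HH_X$, the functional in question is
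\begin{equation}\label{E}
\E_\infty(u,\mathcal O):=\big\|\HH(\D^2u)\big\|_{L^\infty(\mathcal O)},\qquad \mathcal O\Subset\Om,
\end{equation}
and the equation is
\begin{equation}\label{PDE}
\A^2_\infty u:=\sum_{i,j,k,l,r,s=1}^n\big(\HH_{X_{ij}}\HH_{X_{kl}}\HH_{X_{rs}}\big)(\D^2u)\,\D^3_{ikl}u\,\D^3_{jrs}u=0 .
\end{equation}
If $u\in C^3(\Om)$, the chain rule gives
\begin{equation}\label{contracted}
\A^2_\infty u=\HH_X(\D^2u):\D f\ot\D f,\qquad\text{where } f:=\HH(\D^2u).
\end{equation}
The choices $\HH(X)=|X|^2$ and $\HH(X)=(\operatorname{tr}X)^2$ lead to the $\infty$-Polylaplacian and the $\infty$-Bilaplacian of \cite{KP}. The equation appeared earlier in \cite[Remark 4.9]{AB}.

Its first order ancestor is the equation of Aronsson \cite{A}, whose derivation from minimality is well understood \cite{J,BJW,CWY}. As in that theory, minimality has to be required on every subdomain.

\begin{definition}\label{def}
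A function $u\in W^{2,\infty}_{\rm loc}(\Om)$ is a \emph{second order absolute minimiser} of \eqref{E}, written $u\in\AM^2(\E_\infty,\Om)$, if
\[
\E_\infty(u,U)\le\E_\infty(u+\phi,U)\quad\text{for all open }U\Subset\Om\text{ and all }\phi\in W^{2,\infty}_0(U).
\]
\end{definition}

Here $W^{2,\infty}_0(U)$ consists of the functions whose extension by zero belongs to $W^{2,\infty}(\R^n)$, and $W^{2,\infty}_g(U):=g+W^{2,\infty}_0(U)$. The proofs are unchanged if one uses $W^{2,\infty}(U)\cap W^{2,1}_0(U)$ instead. For bounded $U$, integrating the derivatives of the extension over $\R^n$ gives
\begin{equation}\label{mean}
\int_U\D^2\phi=0\qquad\text{for all }\phi\in W^{2,\infty}_0(U).
\end{equation}

The substantial part of the theorem is that $C^3$ absolute minimisers solve \eqref{PDE}. The argument of \cite{KP} differentiates $s\mapsto\E_\infty(u+s\phi,U)$ by Danskin's theorem \cite{Da}. It takes for $U$ a piece of a sublevel set of $f$ and, since $f$ is only $C^1$, constructs $\phi$ by Whitney's extension theorem. Dutton and Katzourakis \cite{DK} gave a simpler proof, which also allows lower order terms and is the closest to ours. It applies Danskin's theorem on a ball with a radial test function, distinguishes between interior and boundary maxima of $f$, uses that $\D f$ is normal to the sphere at the latter, and then shrinks the ball. Recently Katzourakis \cite[Theorem 26]{K} obtained the equation of any order, for classical scalar solutions, from a semi-differential inequality based on a measure-theoretic version of Danskin's theorem.\footnote{The outline of the proof in \cite{DK} is from memory, and the account of \cite{K} follows its introduction. We did not have the text of either proof at hand. Nothing below depends on them.}

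We never differentiate the functional, and we do not examine the set where $f$ is maximal. We place the point of interest on the \emph{boundary} of a ball of radius of order $t$, and we change the hessian there by an amount of order $t^2$. Minimality yields a single inequality. Its terms of order $t$ locate the maximum of the perturbed energy density, and its terms of order $t^2$ then give the equation. There is one limit, $t\to0$, and there are no auxiliary lemmas.

Section \ref{sec2} contains the proof of the whole of \cite[Theorem 14]{KP} and of its uniqueness corollary. In Section \ref{sec3} we observe that the proof needs very little regularity and does not depend on the order of the functional. The existence results of \cite{KP} are separate statements and are not discussed here.

We close with the credit for the ingredients. Testing minimality with a polynomial bump on shrinking balls is a classical device of the first order theory (see e.g.\ \cite{J}), and the use of balls in the second order problem is due to \cite{DK}. Our proof of part (B) below follows the cycle of implications in \cite{KP}, with shorter steps. What we add is the placement of the ball and the scaling of the bump, which together replace the differentiation of the functional and the analysis of the maximum set.

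\section{The characterisation of $C^3$ absolute minimisers \& uniqueness}\label{sec2}

We state the theorem and its corollary first, and prove them afterwards.

\begin{theorem}[Variational characterisation; {\cite[Theorem 14]{KP}}]\label{main}
Let $\Om\subseteq\R^n$ be open, let $\HH\in C^1(\Sym)$ be non-negative and let $u\in C^3(\Om)$.

\smallskip\noindent{\rm(A)} If $u\in\AM^2(\E_\infty,\Om)$, then $\A^2_\infty u=0$ in $\Om$.

\smallskip\noindent{\rm(B)} Assume that $\Om$ is connected and that $\HH(X)=\bH(A:X)$, where $A\in\Sym$ is positive definite and $\bH\in C^1(\R)$. Assume also that every sublevel set of $\bH$ is an interval and that every level set has at most two points. Then the following are equivalent:
\begin{enumerate}
\item $u\in\AM^2(\E_\infty,\Om)$;
\item $A:\D^2u\equiv C$ in $\Om$ for some $C\in\R$;
\item $\bH(A:\D^2u)\equiv c$ in $\Om$ for some $c\ge0$;
\item $\A^2_\infty u=0$ in $\Om$.
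\end{enumerate}
\end{theorem}

\begin{corollary}[Uniqueness; {\cite[Corollary 15]{KP}}]\label{cor}
Under the hypotheses of {\rm(B)}, let $\Om$ be bounded and $g\in W^{2,\infty}(\Om)$. Then $C^3(\Om)\cap W^{2,\infty}_g(\Om)$ contains at most one absolute minimiser and at most one solution of \eqref{PDE}.
\end{corollary}

\begin{remark}
Two points of wording differ from the arXiv version of \cite{KP}. First, (2) is printed there with $C\ge0$. This is a misprint, as $u=-|x|^2$ shows. Second, absolute minimisers are taken there in $W^{2,\infty}(\Om)$, a global bound which (2) does not imply. We therefore use the local space in Definition \ref{def}. For $u\in W^{2,\infty}(\Om)$ the two definitions agree.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(A) Fix a point of $\Om$, which we may take to be the origin, and set
\[
f:=\HH(\D^2u),\qquad p:=\D f(0),\qquad P:=\HH_X(\D^2u(0)).
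\]
By \eqref{contracted} we must show that $P:p\ot p=0$, so we may assume $p\neq0$. Let
\begin{equation}\label{bump}
q(y):=p\cdot y+\tfrac12|y|^2,\qquad B:=\{q<0\},\qquad \psi:=\tfrac12q^2 .
\end{equation}
Then $B$ is the ball with centre $-p$ and radius $|p|$, and
\[
0\in\partial B,\qquad\psi\in W^{2,\infty}_0(B),\qquad \D^2\psi(0)=p\ot p .
\]

Fix $\sigma\in\{-1,1\}$. For small $t>0$ we have $tB\Subset\Om$, and we compare $u$ on $tB$ with $u+\sigma t^4\psi(\cdot/t)$. Let $ty_t$, with $y_t\in\overline B$, be a point of $t\overline B$ at which the energy density of this competitor is largest. Absolute minimality gives
\begin{equation}\label{key}
\begin{split}
\max_{t\overline B}f\ &\le\ \HH\big(\D^2u(ty_t)+\sigma t^2\D^2\psi(y_t)\big)\\
&=\ f(ty_t)+\sigma t^2\,P:\D^2\psi(y_t)+o(t^2)\qquad\text{as }t\to0 .
\end{split}
\end{equation}
The equality is the mean value theorem for $\HH$: the points $y_t$ are bounded, so the segment involved shrinks to $\D^2u(0)$, where $\HH_X$ is continuous.

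The left side of \eqref{key} is at least $f(0)$. Since $q(y_t)\le0$, it follows that
\begin{equation}\label{first}
0\ \le\ f(ty_t)-f(0)+O(t^2)\ \le\ t\,p\cdot y_t+o(t)\ \le\ -\tfrac t2|y_t|^2+o(t),
\end{equation}
and hence $y_t\to0$. The left side of \eqref{key} is also at least $f(ty_t)$. Therefore
\begin{equation}\label{second}
0\ \le\ \sigma P:\D^2\psi(y_t)+o(1)\ \longrightarrow\ \sigma P:p\ot p .
\end{equation}
This holds for both signs $\sigma$, so $P:p\ot p=0$.

\medskip\noindent(B) Write $w:=A:\D^2u$, so that $f=\bH(w)$. The implication (1)$\Rightarrow$(4) is part (A).

\smallskip\noindent(4)$\Rightarrow$(3): We have $\D f=\bH'(w)\D w$ and $\A^2_\infty u=\bH'(w)\,(A:\D f\ot\D f)$. At a point where $\D f\ne0$, both factors in the last product would be non-zero. Hence $\D f\equiv0$, and $f$ is constant on the connected set $\Om$.

\smallskip\noindent(3)$\Rightarrow$(2): The set $w(\Om)$ is connected and has at most two points.

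\smallskip\noindent(2)$\Rightarrow$(1): Let $U\Subset\Om$ be open and non-empty, let $\phi\in W^{2,\infty}_0(U)$, and put $M:=\E_\infty(u+\phi,U)$. The function $C+A:\D^2\phi$ lies a.e.\ on $U$ in the closed interval $\{\bH\le M\}$. So does its average, which equals $C$ by \eqref{mean}. Thus $\E_\infty(u,U)=\bH(C)\le M$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Let $\phi\in W^{2,\infty}_0(\Om)$ be the difference of two such functions, extended by zero. By (2), $A:\D^2\phi$ is constant in $\Om$, and by \eqref{mean} the constant is zero. Hence
\[
\int_{\R^n} A:\D\phi\ot\D\phi=-\int_\Om\phi\,(A:\D^2\phi)=0 .
\]
Since $A>0$ and $\phi$ has compact support, $\phi=0$.
\end{proof}

\begin{remark}
Lemma 16(a) in the arXiv version of \cite{KP} asserts that, for an absolute minimiser, $\HH_X(\D^2u):\D^2\phi$ vanishes on the whole set where $f$ is maximal. This fails for $n=1$, $\HH(X)=X^2$ and $u=x^2$; the reason is that Danskin's theorem provides only one-sided derivatives. The proof above uses no statement of this kind.
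\end{remark}

\section{Non-smooth minimisers and functionals of any order}\label{sec3}

This section is not needed for Theorem \ref{main}. The proof of part (A) used the third derivatives of $u$ only in \eqref{first}, and only through an upper bound for $f$ near one point. We record what it gives in general.

Let $k,N\ge1$. For $u\in W^{k,\infty}_{\rm loc}(\Om;\R^N)$ write $\J u(x):=(x,u(x),\dots,\D^ku(x))$. Let $\HH$ now be any real-valued $C^1$ function of these variables, and let $\HH_X$ be its gradient in the last one. Put $\E_\infty(u,U):=\operatorname{ess\,sup}_U\HH(\J u)$, and define absolute minimisers as in Definition \ref{def}, with variations in $W^{k,\infty}_0(U;\R^N)$.

\begin{proposition}[The equation at a single point]\label{prop}
Let $u$ be an absolute minimiser, and fix a representative of $\J u$. Assume that $\J u$ is continuous at $x_0\in\Om$ and that, for some $p\in\R^n$, the function $f:=\HH(\J u)$ satisfies
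\[
f(x_0+z)\le f(x_0)+p\cdot z+o(|z|)\qquad\text{as }z\to0 .
\]
Then $\HH_X(\J u(x_0)):\big(\xi\ot p^{\ot k}\big)=0$ for every $\xi\in\R^N$.
\end{proposition}

For $k=2$, $N=1$ and $u\in C^3(\Om)$ this is the equation with lower order terms derived in \cite{DK}. For the functional \eqref{E}, it shows that an absolute minimiser satisfies \eqref{PDE} at every point where its hessian is differentiable, whatever its regularity elsewhere.

\begin{proof}[\textbf{Proof of Proposition \ref{prop}}]
Assume $x_0=0$ and $p\ne0$, and put $P:=\HH_X(\J u(0))$. With $q$ and $B$ as in \eqref{bump}, let
\[
\psi:=\frac{q^k}{k!}\,\xi,\qquad \phi:=t^{k+2}\psi(\cdot/t)\in W^{k,\infty}_0(tB;\R^N).
\]
Then $\D^k\psi(0)=\xi\ot p^{\ot k}$ and $\D^k\phi(ty)=t^2\D^k\psi(y)$, while $\phi$ and its derivatives of order less than $k$ are $O(t^3)$ on $tB$.

Let $M_t:=\E_\infty(u,tB)$. We have $f\le M_t$ a.e.\ on $tB$, and $f(0)\le M_t$ because $f$ is continuous at $0\in\partial(tB)$. By minimality, $\HH(\J(u+\phi))>M_t-t^3$ on a subset of $tB$ of positive measure. We can therefore choose $y_t\in B$ such that
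\begin{align*}
\max\{f(0),f(ty_t)\}-t^3\ &\le\ \HH\big(\J(u+\phi)(ty_t)\big)\\
&=\ f(ty_t)+t^2P:\D^k\psi(y_t)+o(t^2),
\end{align*}
where the equality follows from the mean value theorem and the continuity of $\J u$ at $0$. Using $f(0)$ on the left, we obtain \eqref{first}, so $y_t\to0$. Using $f(ty_t)$ on the left, we obtain $P:(\xi\ot p^{\ot k})\ge0$ as in \eqref{second}. Replacing $\xi$ by $-\xi$ completes the proof.
\end{proof}

\end{document}
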